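\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{q}{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\M{{\mathbb{M}}}
\def\P{{\mathcal{P}}}
\def\G{{\mathcal{G}}}
\def\Prob{{\mathbb{P}}}
\def\otimesbar{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Ring homomorphisms]{Ring homomorphisms of type II locally measurable operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every ring homomorphism from the algebra of locally measurable operators of a type II von Neumann algebra into that of a $\sigma$-finite von Neumann algebra is similar to a real $^*$-homomorphism. No surjectivity, injectivity, linearity or continuity is assumed. The target may be arbitrary if the domain is finite or the homomorphism is nondegenerate, so the theorems of Mori and of Ayupov--Kudaybergenov on ring isomorphisms are special cases. We also describe the lattice homomorphisms from the projection lattice of a type II$_1$ algebra into that of a finite algebra.
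\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a von Neumann algebra. Its projections form a lattice $\P(M)$, and its locally measurable operators form a $^*$-algebra $LS(M)$. The two are linked by the map that sends $x\in LS(M)$ to its left support $l(x)$. Von Neumann \cite{N} used this link to identify lattice isomorphisms with ring isomorphisms in the case of type II$_1$ factors, and Mori \cite{M1} did so for all algebras without type I$_1$ or I$_2$ summands. Here we are interested in how one such ring can sit inside another.

\begin{q}
Which maps $LS(M)\to LS(N)$ are additive and multiplicative?
\end{q}

For bijections the answer is known, apart from finite type I summands, where wild automorphisms of $\mathbb{C}$ intervene. Types I$_\infty$ and III were treated in \cite{M1}. Type II$_1$ is due to Ayupov and Kudaybergenov, and type II$_\infty$ to Mori.

\begin{theorem}[{\cite[Theorem 1.4]{AK}, \cite[Theorem 1.2]{M2}}]\label{old}
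If $M$ and $N$ are both of type II$_1$ or both of type II$_\infty$, then each ring isomorphism of $LS(M)$ onto $LS(N)$ is similar to a real $^*$-isomorphism.
\end{theorem}

There are related theorems for subalgebras \cite{AK2} and for rank metric isometries \cite{HKS}. All the results of this kind that we know assume surjectivity. Without it, the question resembles Kadison's similarity problem, of which a positive solution has recently been announced \cite{O}. That statement, however, concerns bounded linear homomorphisms and provides a similarity only in $B(H)$. Pisier \cite{P} showed that the similarity cannot always be chosen in a given von Neumann algebra containing the range.

We call a ring homomorphism $\Psi\colon LS(M)\to LS(N)$ \emph{nondegenerate} if
\[
l(\Psi(1))=\bigvee\{l(\Psi(p))\mid p\in\P(M)\text{ is finite}\}.
\]
Our main theorem removes bijectivity from Theorem \ref{old}, together with the restriction on the type of $N$.

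\begin{theorem}\label{main}
Let $M$ be a von Neumann algebra of type II, let $N$ be any von Neumann algebra, and let $\Psi\colon LS(M)\to LS(N)$ be a ring homomorphism. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $M$ is finite;
\item[(b)] $N$ is $\sigma$-finite (for example, $N$ acts on a separable Hilbert space);
\item[(c)] $\Psi$ is nondegenerate.
\end{enumerate}
Then $\Psi=y\psi(\cdot)y^{-1}$ for an invertible $y\in LS(N)$ and a real $^*$-homomorphism $\psi\colon LS(M)\to LS(N)$ with $\psi(M)\subset N$.
\end{theorem}

Isomorphisms satisfy (c), so Theorem \ref{old} follows. In Section \ref{remarks} we show that the conclusion can fail when none of (a)--(c) holds, and that it can fail for type III factors with separable predual. Between finite algebras, the map need only be defined on bounded operators.

\begin{theorem}\label{finite}
If $M$ is of type II$_1$ and $N$ is finite, then every ring homomorphism $M\to LS(N)$ is similar to a real $^*$-homomorphism with values in $N$.
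\end{theorem}

This has the following consequence for projection lattices.

\begin{theorem}\label{lattice}
Let $M$ be of type II$_1$ and let $N$ be finite. If $\Phi\colon\P(M)\to\P(N)$ preserves $\vee$, $\wedge$, $0$ and $1$, then there are a unital real $^*$-homomorphism $\psi\colon M\to N$ and an invertible $y\in LS(N)$ with $\Phi(p)=l(y\psi(p))$ for all $p\in\P(M)$.
\end{theorem}

Our proof uses neither Theorem \ref{old} nor \cite{O}. We show that the image of the unitary group of $M$ is automatically bounded in measure on central summands of $N$, and we prove a unitarization theorem for such groups (Theorem \ref{group}). The latter extends the theorem of Vasilescu and Zsid\'o \cite{VZ} on norm bounded groups in finite von Neumann algebras. It is also a noncommutative counterpart of the Moore--Schmidt theorem on tight cocycles \cite{MS}.

\section{Preliminaries}
For the comparison theory of projections and for traces we refer to \cite[Chapter V]{T}. We write $p^\perp=1-p$, and $U(M)$ for the unitary group of $M$.

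\subsection{Various homomorphisms of $^*$-algebras}
A \emph{ring homomorphism} is an additive and multiplicative map, not necessarily unital. Between complex algebras it is automatically $\mathbb{Q}$-linear. A \emph{real $^*$-homomorphism} is a real-linear ring homomorphism that preserves adjoints. Two maps into a unital algebra are \emph{similar} if they are conjugate by an invertible element of that algebra.

\subsection{The algebra of locally measurable operators}
A closed densely defined operator $x$ affiliated with $N$ belongs to $LS(N)$ if there are central projections $z_n\nearrow1$ and numbers $c_n$ such that each $z_n\chi_{(c_n,\infty)}(|x|)$ is finite; see \cite{Se,Y}. The left and right supports $l(x)$, $r(x)$ are equivalent, and $xy=0$ if and only if $r(x)l(y)=0$. We have $LS(qNq)=qLS(N)q$ and $LS(\bigoplus N_i)=\prod LS(N_i)$. If $N$ is finite, then $LS(N)$ is a regular ring, in which $r(x)=1$ implies that $x$ is invertible.

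Thus $\Psi$ is nondegenerate if and only if every $a\in LS(N)$ with $a\Psi(p)=0$ for all finite $p$ satisfies $a\Psi(1)=0$. This property is invariant under similarity, and it holds for isomorphisms when $M$ is semifinite.

\begin{lemma}\label{easy}
\begin{enumerate}
\item Every idempotent $e\in LS(N)$ is similar to $l(e)$.
\item Let $\Psi$ be a unital ring homomorphism from $M$ or $LS(M)$ into $LS(N)$ with $\Psi(x^*)=\Psi(x)^*$ for $x\in M$. Then $\Psi$ is a real $^*$-homomorphism and $\Psi(M)\subset N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $q=l(e)$, so that $qe=e$ and $eq=q$. Then $(e-q)^2=0$, so $y=1+e-q$ is invertible, and $ye=e=qy$.

(2) If $x\in M$ and $\|x\|^2\leq c\in\mathbb{Q}$, then $c-x^*x=w^*w$ with $w\in M$, whence $\Psi(x)^*\Psi(x)\leq c$. So $\Psi$ maps $M$ contractively into $N$. In particular it fixes the real scalars, and is therefore real-linear. Each $x\in LS(M)$ equals $ab^{-1}$ with $b=(1+x^*x)^{-1/2}\in M$ and $a=xb\in M$. Hence $\Psi(x^*)=\Psi(b)^{-1}\Psi(a)^*=\Psi(x)^*$.
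\end{proof}

\subsection{The measure topology}
Until the end of this section, $\tau$ is a faithful normal semifinite trace on $N$. We use the following facts from \cite{Ne,FK}. The $\tau$-measurable operators form a complete metrizable topological $^*$-algebra $S(N,\tau)\subset LS(N)$, with equality if $\tau$ is finite. The singular numbers $\mu_t(x)=\mu_t(x^*)$, $t>0$, are characterized by
\[
\mu_t(x)\leq c\iff\tau(\chi_{(c,\infty)}(|x|))\leq t,
\]
and they satisfy
\[
\mu_{s+t}(x+y)\leq\mu_s(x)+\mu_t(y),\qquad \mu_{s+t}(xy)\leq\mu_s(x)\mu_t(y).
\]
We have $x_n\to0$ in measure if and only if $\mu_t(x_n)\to0$ for every $t$. A set is bounded in measure if and only if every $\mu_t$ is bounded on it.

The \emph{rank} $\rk x=\tau(l(x))$ is subadditive, and $\rk(axb)\leq\rk x$. It is lower semicontinuous in measure, because $\rk x>t$ means $\mu_t(x)>0$. The function $\|x\|_1=\tau(|x|)\in[0,\infty]$ is $\sigma$-weakly lower semicontinuous on $N$, and $\|xy\|_1\leq\int_0^\infty\mu_t(x)\mu_t(y)\,dt$.

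Let $\G$ be the group of invertible elements of $S(N,\tau)$. For $g\in\G$ and $K\subset\G$ put
\[
\nu_t(g)=\max\{1,\mu_t(g),\mu_t(g^{-1})\},\qquad \nu_t(K)=\sup_{g\in K}\nu_t(g).
\]
We call $K$ \emph{tight} if $\nu_t(K)<\infty$ for all $t>0$. For a subgroup, this just means boundedness in measure. Since $\nu_{s+t}(gh)\leq\nu_s(g)\nu_t(h)$, the formula
\[
d(a,b)=\inf\{t>0\mid\nu_t(ab^{-1})\leq e^t\}
\]
defines a right invariant pseudometric on $\G$. It vanishes exactly when $ab^{-1}$ is unitary.

\subsection{Medians of tight sets}
Let $K$ be a tight set of positive elements of $\G$. Let $m$ be a mean on $K$, that is, a state on $\ell^\infty(K)$. Bounded $N$-valued functions can be integrated $\sigma$-weakly against $m$. For $a\in\G$ put
\begin{equation}\label{F}
R(a,k)=(1+aka^*)^{-1},\qquad F(a)=\int_KR(a,k)\,dm(k).
\end{equation}
These are positive contractions, and $F(ua)=uF(a)u^*$ for $u\in U(N)$.

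\begin{proposition}\label{median}
There is $a\in\G$ with $F(a)=\frac12$. It is unique up to left multiplication by a unitary, and $\nu_{4t}(a)\leq(3\nu_t(K))^{1/2}$ for all $t>0$.
\end{proposition}

We call $a$ a \emph{median} of $F$. For $h=(a^*a)^{-1}$ the equation formally reads $\int(h+k)^{-1}dm=(2h)^{-1}$. For matrices and bounded operators this is a known barycenter equation \cite{Sr,Pa}, and the contraction argument below follows the method of \cite{Pa}. What we add are the trace estimates that extend it to sets bounded only in measure.

\begin{claim}\label{c1}
Let $a\in\G$ be positive and $c>0$. Let $p$ be a $\tau$-finite projection commuting with $a$, with $ap\leq cp$ and $ap^\perp\geq cp^\perp$. Then $\tau(pF(a))\geq\tau(pF(c))$.
\end{claim}
\begin{proof}
It is enough to treat a single $R(\cdot,k)$, and by scaling we may take $c=1$. Write $a=a_0a_1$ with $a_0=ap+p^\perp\leq1$ and $a_1=p+ap^\perp\geq1$. Put $x=a_1ka_1$. Then
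\[
p(1+x)^{-1}p=p(a_1^{-2}+k)^{-1}p\geq p(1+k)^{-1}p.
\]
The Schur complement formula, with inverses taken in the corners, gives
\[
p(1+x)^{-1}p=(p+s)^{-1},\qquad s=pxp-pxp^\perp(p^\perp+p^\perp xp^\perp)^{-1}p^\perp xp.
\]
Here $s\geq0$, because $0\leq p(1+x)^{-1}p\leq p$. Replacing $x$ by $a_0xa_0=aka$ replaces $s$ by $asa$. In the finite algebra $pNp$, the operators $asa$ and $s^{1/2}a^2s^{1/2}$ are unitarily equivalent, and the latter is at most $s$. Therefore
\[
\tau(pR(a,k))=\tau((p+asa)^{-1})\geq\tau((p+s)^{-1})\geq\tau(pR(1,k)).\qedhere
\]
\end{proof}

\begin{claim}\label{c2}
Let $B=B^*\in N$ and $c,\delta,\beta>0$ satisfy
\[
\tau(pF(c))\geq\tau(pB)+\delta\tau(p)-\beta
\]
for all $\tau$-finite projections $p$. If $a\in\G$ is positive and $\|F(a)-B\|_1\leq\eta<\infty$, then $\tau(\chi_{(0,c)}(a))\leq(\beta+\eta)/\delta$.
\end{claim}
\begin{proof}
If $p=\chi_{(0,c)}(a)$ is $\tau$-finite, then Claim \ref{c1} gives $\tau(pB)+\eta\geq\tau(pF(c))$, and the assertion follows.

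Suppose it is not, and let $\lambda=\inf\{s\mid\tau(\chi_{(0,s)}(a))=\infty\}$. Then $0<\lambda\leq c$, since $a^{-1}$ is $\tau$-measurable. For $\theta>1$, let $\tilde a$ be obtained from $a$ by changing the spectral values in $[\lambda/\theta,\lambda\theta)$ to $\lambda$. Then $\tilde a=wa$ with $\theta^{-1}\leq w\leq\theta$, and
\[
\theta^{-2}R(a,k)\leq wR(\tilde a,k)w=(w^{-2}+aka)^{-1}\leq\theta^2R(a,k).
\]
So we can fix $\theta$ with $\|F(\tilde a)-F(a)\|\leq\delta/2$. There are projections $p$ of arbitrarily large finite trace with $\chi_{(0,\lambda/\theta)}(a)\leq p\leq\chi_{(0,\lambda\theta)}(a)$. Claim \ref{c1} applies to $\tilde a$, $\lambda$ and $p$, and yields
\[
\tau(pB)+\eta+\tfrac\delta2\tau(p)\geq\tau(pF(\tilde a))\geq\tau(pF(\lambda))\geq\tau(pF(c)).
\]
Hence $\tau(p)\leq2(\beta+\eta)/\delta$, a contradiction.
\end{proof}

Put $\eta_F(a)=\|F(a)-\frac12\|_1$. This is unchanged when $a$ is multiplied on the left by a unitary.

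\begin{claim}\label{c3}
\begin{enumerate}
\item If $\eta_F(a)\leq\eta<\infty$, then $\nu_{4(t+\eta)}(a)\leq(3\nu_t(K))^{1/2}$ for all $t>0$.
\item For each $t>0$ there is $\eta>0$, depending only on $t$ and $K$, such that $\eta_F(a),\eta_F(b)\leq\eta$ implies $d(a,b)\leq t$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) We may assume $a\geq0$. Put $C=\nu_t(K)$ and $c=(3C)^{-1/2}$. Since $R(c,k)\geq\frac34\chi_{[0,C]}(k)$, we have $\tau(pF(c))\geq\frac34\tau(p)-t$ for $\tau$-finite $p$. Claim \ref{c2} with $B=\frac12$ and $\delta=\frac14$ gives $\mu_{4(t+\eta)}(a^{-1})\leq1/c$. As $1-R(a,k)=R(a^{-1},k^{-1})$, the same argument for $K^{-1}$ gives the bound for $a$.

(2) Put $s=t/100$ and $C=3\nu_s(K)^2$, and suppose $\eta\leq s$. By (1), the tight set $K'=bKb^*$ satisfies $\nu_{17s}(K')\leq C$. Thus $\tau(\chi_{[1/C,C]}(k')^\perp)\leq34s\leq t/2$ for $k'\in K'$. Put $c=e^{-t}$ and
\[
\delta=\min_{1/C\leq\lambda\leq C}\left(\frac1{1+c^2\lambda}-\frac1{1+\lambda}\right)>0.
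\]
The function $F'(x)=F(xb)$ comes from a mean on $K'$, and for $\tau$-finite $p$ we have
\[
\tau(pF'(c))\geq\tau(pF'(1))+\delta\tau(p)-\delta t/2.
\]
Multiplying $a$ by a unitary, we may assume that $g=ab^{-1}$ is positive. Since $\|F'(g)-F'(1)\|_1\leq2\eta$, Claim \ref{c2} gives $\tau(\chi_{(0,c)}(g))\leq t/2+2\eta/\delta$. For $\eta=\min\{s,\delta t/4\}$ we conclude that $\mu_t(ba^{-1})\leq e^t$. Now exchange $a$ and $b$.
\end{proof}

We also need a continuity property. Suppose that $b_j,a\in\G$ and $b_j\to a$ in measure. The contractions
\[
R(b_j,k)-R(a,k)=R(b_j,k)(aka^*-b_jkb_j^*)R(a,k)
\]
tend to $0$ in measure, uniformly in $k\in K$. By dominated convergence,
\begin{equation}\label{cont}
\|x(F(b_j)-F(a))\|_1\to0\quad\text{whenever }x\in N\text{ and }\|x\|_1<\infty.
\end{equation}

\begin{proof}[Proof of Proposition \ref{median}]
By Claim \ref{c3}, only existence remains. For $k\in K$ let $k_n=\min\{n,\max\{1/n,k\}\}$, in the sense of functional calculus. The norm continuous map
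\[
T(h)=\left(2\int_K(h+k_n)^{-1}\,dm(k)\right)^{-1}
\]
sends $I=\{h\in N\mid1/n\leq h\leq n\}$ into itself. Put $\gamma=n^2/(n^2+1)$, so that $h'\leq\gamma(h'+k_n)$ for $h'\in I$. If $h,h'\in I$ and $h\leq(1+\varepsilon)h'$ with $\varepsilon\geq0$, then $h+k_n\leq(1+\gamma\varepsilon)(h'+k_n)$, and so $T(h)\leq(1+\gamma\varepsilon)T(h')$. It follows that $\|T^j(h)-T^j(h')\|\leq n^3\gamma^j$ on $I$. Hence $T^j(1)$ converges to a fixed point $h_n$.

The operator $a_n=h_n^{-1/2}$ satisfies $\int R(a_n,k_n)\,dm(k)=\frac12$. By the resolvent identity, $R(a_n,k)-R(a_n,k_n)$ is a contraction of rank at most $\rk(k-k_n)$. Therefore
\[
\eta_F(a_n)\leq\sup_{k\in K}\rk(k-k_n)\to0.
\]
By Claim \ref{c3}, the sequence $(a_n)$ is tight and $d$-Cauchy.

Pass to a subsequence with $d(a_{n+1},a_n)<2^{-n}$, and multiply its terms successively by unitaries to make every $a_{n+1}a_n^{-1}$ positive. Up to a perturbation of rank at most $2^{1-n}$, this operator lies between $\exp(-2^{-n})$ and $\exp(2^{-n})$. Thus, for $j>n$, each of $(a_ja_n^{-1})^{\pm1}-1$ is the sum of an operator of norm at most $\exp(2^{1-n})-1$ and one of rank at most $2^{2-n}$. By tightness, $(a_n)$ and $(a_n^{-1})$ are Cauchy in measure. So $a_n$ converges to some $a\in\G$, and $F(a)=\frac12$ by \eqref{cont}.
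\end{proof}

\subsection{Groups bounded in measure}

\begin{theorem}\label{group}
Let $G$ be a tight subgroup of $\G$. Suppose that $G$ is abelian, or that $\rk(g-1)<\infty$ for all $g\in G$ (which is automatic if $\tau$ is finite). Then $aGa^{-1}\subset U(N)$ for some $a\in\G$.
\end{theorem}
\begin{proof}
For $F$ as in \eqref{F} and $g\in\G$, put $(gF)(x)=F(xg)$. This amounts to transporting the mean by $k\mapsto gkg^*$. If $a_F$ is a median of $F$, then $a_Fg^{-1}$ is a median of $gF$. Consequently
\begin{equation}\label{inv}
d(a_F,a_{gF})=0\iff a_Fga_F^{-1}\in U(N).
\end{equation}
Let $K=\{gg^*\mid g\in G\}$. This set is tight, with $\nu_{2t}(K)\leq\nu_t(G)^2$. If $G$ is abelian, an invariant mean on $G$ produces a $G$-invariant $F$, and \eqref{inv} finishes the proof.

Suppose next that $\tau$ is finite and $G$ is countable. We use an extreme point argument in the spirit of the Namioka--Asplund proof of Ryll-Nardzewski's theorem \cite{NA}. Replacing $N$ by the von Neumann algebra generated by the polar decompositions of the elements of $G$, we may assume that $N$ has separable predual. Then $\G$ contains a sequence $(b_j)$ that is dense in measure.

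The functions $F$ arising from means on $K$ form a compact convex set under pointwise $\sigma$-weak convergence, and $G$ acts on it by affine homeomorphisms. Let $Q$ be a minimal nonempty closed convex invariant subset, and let $Y$ be the closure of its set of extreme points. Fix $F\in Y$ and $g\in G$, and put $F'=gF\in Y$.

Given $t>0$, take $\eta$ as in Claim \ref{c3}(2). The sets $Y_j=\{E\in Y\mid\eta_E(b_j)\leq\eta\}$ are closed. They cover $Y$, by Proposition \ref{median} and \eqref{cont} with $x=1$. By Baire's theorem, some $Y_j$ is a neighborhood in $Y$ of an extreme point $E$ of $Q$. The orbit of $(F+F')/2$ has closed convex hull $Q$, so Milman's theorem provides a net with $(g_iF+g_iF')/2\to E$. Compactness and extremality force $g_iF\to E$ and $g_iF'\to E$. Thus both eventually lie in $Y_j$, and then
\[
d(a_F,a_{F'})=d(a_{g_iF},a_{g_iF'})\leq d(a_{g_iF},b_j)+d(b_j,a_{g_iF'})\leq2t.
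\]
As $t$ and $g$ were arbitrary, $a_F$ unitarizes $G$ by \eqref{inv}. Moreover, $\nu_{8t}(a_F)\leq2\nu_t(G)$ for all $t>0$.

Finally, let $\tau$ be semifinite and $\rk(g-1)<\infty$ for all $g\in G$. For a finitely generated subgroup $H\subset G$ there is a $\tau$-finite projection $f$ with $g=fgf+f^\perp$ for all $g\in H$. Apply the preceding case in $fNf$ and add $f^\perp$. We obtain $a_H\in\G$ that unitarizes $H$ and satisfies $\nu_{8t}(a_H)\leq2\nu_t(G)$. The elements $k_H=(a_H^*a_H)^{-1}$ therefore form a tight set, and $gk_Hg^*=k_H$ for $g\in H$. Take a cofinal ultrafilter on the directed set of these subgroups, and put $F(x)=\lim_HR(x,k_H)$. This function is of the form \eqref{F} and is $G$-invariant, so \eqref{inv} applies.
\end{proof}

\section{Proof of the main theorem}

\subsection{Reduction to special cases}\label{reduce}
Let $\Psi$ be as in Theorem \ref{main} or \ref{finite}. By Lemma \ref{easy}(1), we may assume that $\Psi(1)$ is a projection. Passing to the corresponding corner of $N$, we may assume that $\Psi$ is unital. Treating the image of the largest finite central projection of $M$ in the same way, we may assume that $M$ is of type II$_1$ or of type II$_\infty$.

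For a central projection $z\in N$, the map $z\Psi(\cdot)$ is a unital ring homomorphism into $LS(zN)$. All these operations preserve each of (a)--(c). Since $LS(\bigoplus N_i)=\prod LS(N_i)$, a maximality argument reduces our task to the following: for $N\neq0$, find \emph{one} nonzero central $z$ such that $z\Psi$ is similar to a real $^*$-homomorphism.

\begin{lemma}\label{fin}
Let $M$ be of type II and let $\Psi\colon LS(M)\to LS(N)$ be a ring homomorphism. If $p\in\P(M)$ is finite, then so is $l(\Psi(p))$.
\end{lemma}
\begin{proof}
Otherwise, applying a similarity and passing to corners and to a central summand, we obtain a unital $\Psi$ with $M$ of type II$_1$ and $N\neq0$ properly infinite. Write $1=\sum_{n\geq1}p_n$, where $p_n\in\P(M)$ has center-valued trace $2^{-n}$. Put $x=\sum np_n\in LS(M)$ and $q_n=l(\Psi(p_n))$, so that $\Psi(x)q_n=nq_n$.

Choose a central projection $z\neq0$ and $c>0$ such that $e=z\chi_{(c,\infty)}(|\Psi(x)|)$ is finite. For $n>c$ we have $zq_n\wedge e^\perp=0$, so $zq_n\precsim e$ is finite. But $1\in M$ is a sum of $2^n$ projections equivalent to $p_n$. Hence $z$ is a finite sum of operators of the form $\Psi(v)z\Psi(p_n)\Psi(v^*)$, each of which has finite support. So $z$ is finite, a contradiction.
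\end{proof}

\subsection{Automatic boundedness}
The last step of the next proof is a gliding hump argument of the kind used in \cite{BKS,AK}. In \cite{AK}, surjectivity makes the separating space an ideal. We replace this by a rank estimate modeled on a lemma of Flanders \cite{Fl} on spaces of matrices; see also \cite{FR}.

\begin{lemma}\label{bdd1}
Let $M$ be of type II$_1$, and let $\tau$ be a faithful normal finite trace on $N$. Every unital ring homomorphism $\Psi\colon M\to S(N,\tau)$ maps the unit ball to a set bounded in measure.
\end{lemma}
\begin{proof}
Choose mutually commuting unital copies $B_1,B_2,\dots$ of $\M_2(\mathbb{C})$ in $M$. Let $M_n$ be the relative commutant of $B_1\cup\dots\cup B_n$, with $M_0=M$. Define the $\mathbb{Q}$-linear spaces
\[
S_n=\{b\in S(N,\tau)\mid\Psi(x_j)\to b\text{ in measure for some }x_j\in M_n\text{ with }\|x_j\|\to0\},
\]
and put $\rho_n=\sup\{\rk b\mid b\in S_n\}$. We first show that
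\begin{equation}\label{rho}
\rho_0\leq2\rho_n\qquad(n\geq1).
\end{equation}
Let $b,c\in S_n$, $l=l(b)$ and $r=r(b)$. As $j\to\infty$,
\[
(l+jl^\perp)(b+j^{-2}c)(r+jr^\perp)\to b+l^\perp cr^\perp.
\]
By lower semicontinuity, $\rk b+\rk(l^\perp cr^\perp)\leq\rho_n$.

Let $(e_{ij})$ be matrix units for the copy of $\M_{2^n}(\mathbb{C})$ generated by $B_1,\dots,B_n$. For $x\in M$ we have $\sum_ke_{ki}xe_{jk}\in M_n$. Hence every $s\in S_0$ can be written as
\[
s=\sum_{i,j}\Psi(e_{ij})s_{ij},\qquad s_{ij}=\sum_k\Psi(e_{ki})s\Psi(e_{jk})\in S_n.
\]
Since $\Psi(e_{ij})$ commutes with $b$, we have $l^\perp\Psi(e_{ij})=l^\perp\Psi(e_{ij})l^\perp$. Consequently
\[
\rk s\leq2\rk b+\rk(l^\perp sr^\perp)\leq2\rk b+4^n(\rho_n-\rk b).
\]
Letting $\rk b\to\rho_n$ proves \eqref{rho}.

Suppose that $\rho_0>0$, and fix $0<t<\rho_0/16$. Each $S_n$ contains an element $b$ with $\mu_{8t}(b)>0$. So there is a null sequence in $M_n$ on which $\mu_{7t}(\Psi(\cdot))$ stays away from $0$. Taking integer multiples, we see that $\mu_{7t}(\Psi(\cdot))$ is unbounded on every ball about $0$ in $M_n$.

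Let $u_n,v_n\in B_n$ be anticommuting self-adjoint unitaries, and put
\[
C_n=\mu_t(\Psi(v_n))+\mu_t(\Psi(u_n))\,\mu_t(\Psi(u_nv_n)).
\]
Choose $x_n\in M_n$ recursively so that $\|x_n\|\leq2^{-n}$ and
\[
2\mu_{7t}(\Psi(x_n))>C_n(n+D_n),\quad\text{where }D_n=\mu_t\Big(\Psi\Big(\sum_{j<n}x_jv_j\Big)\Big).
\]
Put $x=\sum_jx_jv_j$ and $y_n=x-\sum_{j<n}x_jv_j$. The unitary $u_n$ anticommutes with $x_nv_n$ and commutes with $x_jv_j$ for $j>n$. Thus $2x_n=y_nv_n-u_ny_nu_nv_n$, and
\[
2\mu_{7t}(\Psi(x_n))\leq C_n\mu_{2t}(\Psi(y_n))\leq C_n(\mu_t(\Psi(x))+D_n).
\]
This is impossible for $n\geq\mu_t(\Psi(x))$. Hence $S_0=\{0\}$.

If rationals $\lambda_j$ tend to $\lambda\in\mathbb{R}$, then $\Psi((\lambda-\lambda_j)x)\to\Psi(\lambda x)-\lambda\Psi(x)$ for every $x\in M$. So $\Psi$ is real-linear. By the closed graph theorem for $F$-spaces it is continuous, and the lemma follows.
\end{proof}

\begin{lemma}\label{bdd2}
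Let $M$ be properly infinite, $N\neq0$, and let $\Psi\colon M\to LS(N)$ be a ring homomorphism. There is a central projection $z\neq0$ in $N$ with one of the following properties.
\begin{enumerate}
\item The map $z\Psi$ sends the unit ball of $M$ to a norm bounded subset of $zN$.
\item For some faithful normal semifinite trace $\tau$ on $zN$, the finite sums $\sum_jz_j\Psi(x_j)$, where $\|x_j\|\leq1$ and the $z_j$ are central projections with sum $z$, form a bounded subset of $S(zN,\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the center of $N$ is $L^\infty(\Omega,\Prob)$ for a probability measure $\Prob$, and that $N$ is semifinite or of type III. In the semifinite case let $D$ be a faithful normal semifinite extended center-valued trace \cite[Theorem V.2.34]{T}, and put $\tau=\int D(\cdot)\,d\Prob$. In the type III case let $D(e)$ be $\infty$ times the central support of $e$. In both cases $D$ is a dimension function on $\P(N)$ in the sense of \cite{Se}. For $a\in LS(N)$ put
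\[
\sigma_t(a)(\omega)=\inf\{c\in\mathbb{Q}_{>0}\mid D(\chi_{(c,\infty)}(|a|))(\omega)\leq t\}.
\]
This is finite almost everywhere, by local measurability.

We have $\sigma_{s+t}(ab)\leq\sigma_s(a)\sigma_t(b)$. Indeed, if $e=\chi_{(c,\infty)}(|a|)$ and $e'=\chi_{(c',\infty)}(|b|)$, then $\|ab(e'\vee r(eb))^\perp\|\leq cc'$. So $\chi_{(cc',\infty)}(|ab|)\precsim e'\vee r(eb)$, and the latter has dimension at most $D(e)+D(e')$.

Write $[x]_t=\sigma_t(\Psi(x))$. Choose isometries $s_n\in M$ with $\sum_ns_ns_n^*=1$, and put $f_{n,t}=[s_n^*]_t[s_n]_t$. For any sequence $(x_n)$ in the unit ball,
\begin{equation}\label{pack}
[x_n]_{3t}\leq f_{n,t}[x]_t,\quad\text{where }x=\sum_ns_nx_ns_n^*.
\end{equation}
We claim that, for every $t>0$,
\begin{equation}\label{prob}
\lim_{C\to\infty}\ \sup_{\|x\|\leq1}\Prob([x]_t>C)=0.
\end{equation}
Suppose that the limit for $3t$ exceeds $2\alpha>0$. Choose $C_n>0$ with $\Prob(f_{n,t}>C_n)<\alpha$, and $x_n$ in the unit ball with $\Prob([x_n]_{3t}>nC_n)>2\alpha$. Then \eqref{pack} gives $\Prob([x]_t>n)>\alpha$ for all $n$, which is absurd.

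Next we improve \eqref{prob} to a pointwise bound. Let $\Gamma_n$ be the finite group of unitaries $\sum_js_{\pi(j)}s_j^*$, where the permutation $\pi$ fixes every $j>n$. If more than half of the elements $w\in\Gamma_n$ satisfy $[w]_t(\omega)\leq C$, then each element of $\Gamma_n$ is a product of two of them. By Markov's inequality,
\[
\Prob\Big(\max_{w\in\Gamma_n}[w]_{2t}>C^2\Big)\leq2\max_{w\in\Gamma_n}\Prob([w]_t>C).
\]
The groups $\Gamma_n$ increase, so \eqref{prob} shows that $\sup\{[w]_t\mid w\in\bigcup_n\Gamma_n\}$ is finite almost everywhere for every $t$. As $s_n\in\Gamma_ns_1$, the same is true of $\sup_nf_{n,t}$.

By \eqref{pack}, $\sup_n[x_n]_t$ is now finite almost everywhere for every $t$ and every sequence in the unit ball. An essential supremum is attained along a sequence, so the essential supremum $f_t$ of the family $\{[x]_t\mid\|x\|\leq1\}$ is finite almost everywhere. Choose $C_n$ with $\Prob(f_{1/n}\geq C_n)<3^{-n}$, and let $z\neq0$ be the indicator of $\bigcap_n\{f_{1/n}<C_n\}$. In the type III case, (1) holds with bound $C_1$. In the semifinite case, $\mu_{1/n}\leq C_n$ on all the sums in (2).
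\end{proof}

\subsection{Proof of the main theorem}
We make the reductions of Subsection \ref{reduce}. Recall that a von Neumann algebra is the $\mathbb{Q}$-linear span of its unitaries.

\begin{proof}[Proof of Theorem \ref{finite}]
We may assume that $N$ has a faithful normal finite trace. The group $\Psi(U(M))$ is tight by Lemma \ref{bdd1}. By Theorem \ref{group}, we may assume that it consists of unitaries. Then $\Psi(u^*)=\Psi(u)^{-1}=\Psi(u)^*$ for $u\in U(M)$, and Lemma \ref{easy}(2) applies.
\end{proof}

Now let $\Psi$ be as in Theorem \ref{main}. If $M$ is of type II$_1$, then $N$ is finite by Lemma \ref{fin}, and we conclude by Theorem \ref{finite} and Lemma \ref{easy}(2). From now on, $M$ is of type II$_\infty$. The next claim adapts a classical argument with almost disjoint sets from the theory of separable representations.

\begin{claim}
Condition \textup{(b)} implies condition \textup{(c)}.
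\end{claim}
\begin{proof}
Let $q=\bigvee\{l(\Psi(p))\mid p\text{ finite}\}$, and suppose $q\neq1$. For $x\in M$ and finite $p$, the projection $l(xp)$ is finite, so $q^\perp\Psi(x)\Psi(p)=0$. Thus $q^\perp\Psi(x)q=0$. It follows that $\Theta(x)=q^\perp\Psi(x)q^\perp$ defines a unital ring homomorphism $M\to LS(q^\perp Nq^\perp)$ that vanishes on finite projections.

Write $M=\bigoplus_jM_j\otimesbar B(\ell^2(I_j))$ with $M_j$ finite and $I_j$ infinite. Each $I_j$ has subsets $I_j^\alpha$, $\alpha<\omega_1$, of the same cardinality as $I_j$ and with pairwise finite intersections. (Take an almost disjoint family if $I_j$ is countable, and a disjoint one otherwise.) The projections $p_\alpha=\bigoplus_j1\otimes\chi_{I_j^\alpha}$ commute and are equivalent to $1$, and $p_\alpha p_\beta$ is finite for $\alpha\neq\beta$.

Take $z$ for $\Theta$ as in Lemma \ref{bdd2}. The abelian group generated by the involutions $z\Theta(1-2p_\alpha)$ is similar to a unitary group. In case (2) this follows from Theorem \ref{group}. In case (1), conjugate by the square root of an invariant mean of $g^*g$. After this similarity the $z\Theta(p_\alpha)$ are mutually orthogonal projections, and they are nonzero because $p_\alpha\sim1$. This contradicts (b).
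\end{proof}

We may therefore assume that $\Psi$ is nondegenerate. Then $N$ is semifinite by Lemma \ref{fin}. After cutting by a central projection, we have a trace $\tau$ on $N$ for which Lemma \ref{bdd2}(2) holds with $z=1$. (For semifinite algebras, (1) implies (2).) The finite sums $\sum_jz_j\Psi(u_j)$, where $u_j\in U(M)$ and the central projections $z_j$ have sum $1$, form a tight group $G$. Apply Theorem \ref{group} to its subgroup
\[
G_0=\{g\in G\mid\rk(g-1)<\infty\}.
\]
We obtain $a\in\G$ with $aG_0a^{-1}\subset U(N)$. Put $\psi=a\Psi(\cdot)a^{-1}$.

Let $p\in\P(M)$ be finite, and let $u=v+p^\perp$ with $v\in U(pMp)$. The left support of $\Psi(u)-1$ lies under $f=l(\Psi(p))$, which is finite by Lemma \ref{fin}. Choose central projections $z_i\nearrow1$ with $\tau(z_if)<\infty$. Then $z_i\Psi(u)+z_i^\perp\in G_0$ for every $i$. Hence $\psi(u)$ is unitary, and $\psi(u^*)=\psi(u)^*$. Since $2v=(v+p^\perp)-(-v+p^\perp)$, the map $\psi$ preserves adjoints on $pMp$. As $p$ was arbitrary, it does so on all elements of $M$ with finite support.

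Finally, for any $x\in M$ and any finite $p$,
\[
\psi(x)^*\psi(p)=\psi(px)^*=\psi(x^*p)=\psi(x^*)\psi(p).
\]
Nondegeneracy gives $\psi(x)^*=\psi(x^*)$. By Lemma \ref{easy}(2), Theorem \ref{main} holds with $y=a^{-1}$. \qed

\subsection{Lattice homomorphisms}
To deduce Theorem \ref{lattice}, we check that von Neumann's coordinatization \cite{N} does not require bijectivity.

\begin{proof}[Proof of Theorem \ref{lattice}]
Identify $\P(M)$ and $\P(N)$ with the lattices of principal right ideals of the regular rings $A=LS(M)$ and $A'=LS(N)$. The lattice operations become sum and intersection. Choose $3\times3$ matrix units $(e_{ij})$ in $M$ with $\sum e_{ii}=1$, and put $X_i=e_{ii}A$. Then $A'=\bigoplus_i\Phi(X_i)$, so $\Phi(X_i)=E_{ii}A'$ for orthogonal idempotents $E_{ii}$ with sum $1$.

For $i\neq j$, the complements of $X_j$ in $X_i+X_j$ are exactly the graphs $\Gamma(f)=\{\xi-f\xi\mid\xi\in X_i\}$ with $f\in e_{jj}Ae_{ii}$. The same holds in $A'$. Hence $\Phi(\Gamma(f))=\Gamma(\varphi(f))$ for a unique $\varphi(f)\in E_{jj}A'E_{ii}$, and $\varphi(0)=0$. For distinct $i,j,k$ and module maps $f\colon X_i\to X_j$, $g\colon X_j\to X_k$, $h\colon X_i\to X_k$, a direct computation gives
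\[
\Gamma(h+gf)=\Big(\big((\Gamma(f)+X_k)\cap(\Gamma(h)+X_j)\big)+\Gamma(g)\Big)\cap(X_i+X_k).
\]
Therefore $\varphi(h+gf)=\varphi(h)+\varphi(g)\varphi(f)$. Together with $\Gamma(e_{ji})=\Gamma(e_{ij})$, this shows that the elements $E_{ji}=\varphi(e_{ji})$ complete the $E_{ii}$ to a system of matrix units.

For $b\in A$ commuting with all $e_{ij}$, write $\varphi(be_{ji})=\theta_{ji}(b)E_{ji}$, where $\theta_{ji}(b)$ commutes with all the matrix units $E_{kl}$. The maps $\theta_{ji}$ preserve $0$ and $1$, and
\[
\theta_{ki}(b''+b'b)=\theta_{ki}(b'')+\theta_{kj}(b')\theta_{ji}(b).
\]
So they all equal one ring homomorphism $\theta$. Define $\Psi\colon A\to A'$ by $\Psi(\sum b_{ij}e_{ij})=\sum\theta(b_{ij})E_{ij}$. The map $xA\mapsto\Psi(x)A'$ preserves sums. It also preserves intersections, as one sees by passing to left annihilators. It agrees with $\Phi$ on all graphs.

It remains to see that the graphs generate the lattice. A principal right ideal $Y\subset X_1$ equals $X_1\cap\Gamma(f)$ for a map $f\colon X_1\to X_2$ with kernel $Y$. Let $I$ be any principal right ideal, and let $Y=e_{11}I$. Since $Y$ is a direct summand of $X_1$, the surjection $I\to Y$ splits. Hence
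\[
I=\big((\Gamma(f)+X_3)\cap(\Gamma(h)+X_2)\cap(Y+X_2+X_3)\big)+\big(I\cap(X_2+X_3)\big)
\]
for suitable $f\colon X_1\to X_2$ and $h\colon X_1\to X_3$. The second summand is treated in the same way, with one coordinate fewer.

Thus $\Phi(p)=l(\Psi(p))$ for all $p\in\P(M)$, and Theorem \ref{finite} completes the proof.
\end{proof}

\section{Remarks}\label{remarks}
Let $\pi\colon M\to N$ be a unital $^*$-homomorphism, and let $\delta\colon M\to LS(N)$ be additive with $\delta(xy)=\pi(x)\delta(y)+\delta(x)\pi(y)$. Consider the ring homomorphism
\[
\Psi_\delta(x)=\begin{pmatrix}\pi(x)&\delta(x)\\0&\pi(x)\end{pmatrix}\in LS(\M_2(N)).
\]
We recall a standard computation. If $a\Psi_\delta(\cdot)a^{-1}$ preserves adjoints, then $h=a^*a$ satisfies $h\Psi_\delta(x)=\Psi_\delta(x^*)^*h$. The first row of this identity shows that $h_{11}$ commutes with $\pi(M)$, and that
\begin{equation}\label{inner}
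\delta(x)=[\pi(x),h_{11}^{-1}h_{12}]
\end{equation}
provided $h_{11}$ is invertible. This is the case if $N$ is finite, and also if $h$ and $h^{-1}$ are bounded. Theorem \ref{finite} thus extends the solution of the Kadison--Liu problem in \cite{BKS}, which concerns linear derivations and $M=N$.

\begin{corollary}
Let $M\subset N$ be a unital inclusion of finite von Neumann algebras, with $M$ of type II$_1$. Every additive derivation $M\to LS(N)$ is implemented by an element of $LS(N)$.
\end{corollary}

We close with two examples that mark the limits of Theorem \ref{main}. Both are built from a derivation found by Pisier \cite{P}, whose construction we recall.

Let $H$ be the full Fock space over a Hilbert space with orthonormal basis $(\xi_j)_{j\geq1}$. Denote the vacuum by $\xi_0$, the projection onto it by $e_0$, and the left and right creation operators by $\ell_j$ and $r_j$. The operators $x_j=\ell_j+\ell_j^*$ generate a type II$_1$ factor $L$, which commutes with every $r_j+r_j^*$. Embed $L$ in $B=B(H)\otimesbar L$ as $L\otimes1$. The partial isometry $W=\sum_jr_j\otimes\ell_j^*$ defines a normal completely bounded derivation $\delta(x)=[x\otimes1,W-W^*]$. It satisfies $\delta(x_j)=e_0\otimes x_j$, so $\delta(L)\subset B$. If some $T\in B$ implemented $\delta$, we would have
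\[
1=\langle\delta(x_j)(\xi_0\otimes\xi_0),\xi_0\otimes\xi_j\rangle
=\langle T(\xi_0\otimes\xi_0),\xi_j\otimes\xi_j\rangle-\langle T(\xi_j\otimes\xi_j),\xi_0\otimes\xi_0\rangle\to0.
\]
Hence $\delta$ is not inner in $B$.

\begin{proposition}
In each of the following cases there is a unital homomorphism $LS(M)\to LS(N)$ that is not similar to a real $^*$-homomorphism:
\begin{enumerate}
\item for some type III factors $M$, $N$ with separable predual;
\item for some type II$_\infty$ factor $M$ with separable predual and some von Neumann algebra $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $Q$ be a type III factor with separable predual. Put $M=L\otimesbar Q$ and $N=\M_2(B\otimesbar Q)$, so that $LS(M)=M$ and $LS(N)=N$. If $\Psi_{\delta\otimes\mathrm{id}}$ were similar to a real $^*$-homomorphism, then $\delta\otimes\mathrm{id}$ would be inner in $B\otimesbar Q$ by \eqref{inner}. Slicing with a normal state of $Q$ would make $\delta$ inner in $B$.

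(2) Put $M=L\otimesbar B(\ell^2)\subset B_1=B\otimesbar B(\ell^2)$. Let $q$ be the supremum in the bidual $B_1^{**}$ of the finite projections of $M$. It commutes with $M$. Let $E\colon B_1^{**}\to B$ be the normal extension of the map $(b_{jk})\mapsto\lim_jb_{jj}$, where the limit is $\sigma$-weak along a free ultrafilter. This is a unital completely positive $B$-bimodule map. It vanishes on the finite projections of $M$. Hence $E(q)=0$, and $E(q^\perp bq^\perp)=E(b)$ for all $b$.

Set $N_0=q^\perp B_1^{**}q^\perp$, $\pi(x)=q^\perp x$ and $\delta'(x)=q^\perp(\delta\otimes\mathrm{id})(x)q^\perp$. The homomorphism $\Psi_{\delta'}\colon M\to N=\M_2(N_0)$ vanishes on finite projections. Since $LS(M)$ is the sum of $M$ and the ideal of operators with finite support, $\Psi_{\delta'}$ extends to $LS(M)$.

Suppose that it is similar to a real $^*$-homomorphism, and take $h$ as above. As $\delta'$ vanishes on $1\otimes B(\ell^2)$, the spectral projections of $h$ commute with two isometries with orthogonal ranges. A finite projection commuting with such a pair is zero. By local measurability, $h$ and $h^{-1}$ are therefore bounded on each of a sequence of central projections increasing to the unit. Using \eqref{inner} and the normality of $E$, we find a central projection $z\in B_1^{**}$ with $E(z)\neq0$, and $T\in N_0$, such that $z\delta'(x)=[x,T]$ for $x\in M$. Since $B$ is a factor, $E(z)$ is a scalar. Applying $E$ gives $E(z)\delta(x)=[x,E(T)]$ for $x\in L$, which is impossible.
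\end{proof}

\end{document}
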